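\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{C}_{\rm lin}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fpriv}{\mathcal{F}_{\rm priv}}
\newcommand{\Fpub}{\mathcal{F}_{\rm pub}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Capacity-Achieving Nonlinear Feedback Scheme for Gaussian Multiple-Access Channels with Three or More Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of the $K$-user Gaussian multiple-access channel with noiseless feedback, for every $K$ and arbitrary powers, at all positive rate tuples whose entries differ pairwise by at least an explicit constant. The constant depends only on the power ratios, so at high power almost all of the boundary is covered. The optimal scheme multiplexes Schalkwijk--Kailath loops and links them by random binning. We also prove that, for every $K\ge3$, linear-feedback codes fail to achieve the capacity region at high power.
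\end{abstract}

\section{Introduction}

Feedback enlarges the capacity region of a multiple-access channel (MAC) because it lets the users cooperate \cite{CL}. For the Gaussian MAC with two users, the region was found in \cite{Oz}. It equals the cut-set bound and is achieved by a linear extension of the Schalkwijk--Kailath (SK) scheme \cite{SK}. For more users, it was shown in \cite{Th} that feedback at most doubles the sum capacity. In \cite{Kr}, a linear scheme was constructed that attains the sum capacity when the powers are equal and large. This scheme was shown in \cite{AWKJ} to have the best sum rate among linear-feedback codes at all equal powers, and in \cite{SGK} to have the best sum rate among all codes. For further outer bounds, see \cite{GK}. The capacity \emph{region} for $K\ge3$ has remained open \cite{AWKJ,BSW}. All of these optimal schemes are linear, and it has not been known whether linear feedback achieves the whole region.

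In this paper, we find the region exactly outside slabs around the hyperplanes $R_i=R_j$. The width of the slabs does not grow when the powers are scaled up. Outside them, feedback is as useful as giving every user the messages of all users of lower rate. We then answer the question on linear feedback in the negative: at high power, linear-feedback codes miss the boundary in a fraction of directions that is asymptotically at least $1-K2^{1-K}$. We do not determine the exact boundary inside the slabs.

The scheme resembles the method of Liu, Elia, and Tatikonda \cite{LET} for single-user Markov channels, which in turn develops \cite{El}. They multiplex SK subsystems over one channel and close each loop at the reciprocal of its open-loop gain. We multiplex such loops according to the digits of a counter, so that the loops of each user pause until the interference from the preceding users can be removed. The users must also agree \emph{exactly} on certain signals. For this we use random binning with side information \cite{SW,Co,WZ}, and we compare two conditional entropies as in secret-key agreement \cite{Ma,AC}. Coding with side information was placed inside an SK loop in \cite{BS} for another purpose, namely to combat feedback noise.

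\textit{Organization:} Section \ref{sec:model} gives the models and main results, and Section \ref{sec:awgn} recalls the single-user loop. Sections \ref{sec:priv}, \ref{sec:pub}, and \ref{sec:mac} construct the scheme with private links, with a public link, and with no extra link, respectively. Section \ref{sec:lin} treats linear-feedback codes. A control interpretation and a numerical example follow in Sections \ref{sec:control} and \ref{sec:eg}.

\textit{Notations:} Logarithms are natural. We write $A_i^j$ for $(A_i,\dots,A_j)$ and $x^+$ for $\max\{x,0\}$. In $X_{j,t}$, the first index is the user and the second is time. A signal without a time index denotes the whole sequence. Discrete and differential entropies are $H$ and $h$.

\section{Channel Models and Capacity Regions}\label{sec:model}

\subsection{Channel models}

The channel $\cF$ has $K\ge2$ users and output
\[
Y_t=X_{1,t}+\dots+X_{K,t}+Z_t ,
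\]
where the $Z_t$ are i.i.d. standard normal. Every user knows $Y_1^{t-1}$ at time $t$.

Two auxiliary channels serve as steps in the proof. In $\Fpriv$, user $j$ may also send real numbers, called \emph{notes}, to all users $k>j$. Nobody else sees them. In $\Fpub$, a user may instead make finite-valued \emph{announcements}, which all users and the receiver see.

\subsection{Capacity regions}

\textbf{The operational regions}

\begin{definition}
In a code of length $n$ for $\cF$, the messages $W_1,\dots,W_K$ are independent and uniform, $X_{j,t}$ is a function of $(W_j,Y_1^{t-1})$, and $\frac1n\sum_t\E X_{j,t}^2\le P_j$, where $P_j>0$. It is a linear-feedback code \cite{AWKJ,BSW} if
\begin{equation}\label{eq:lin}
X_{j,t}=V_{j,t}+\sum_{u<t}\ell_{j,t,u}Y_u ,
\end{equation}
where the $\ell_{j,t,u}$ are constants and $V_{j,t}$ is an arbitrary function of $W_j$. The decoder is unrestricted.
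\end{definition}

A tuple $R=(R_1,\dots,R_K)$ is achievable if there are codes with at least $e^{nR_j}$ messages for user $j$ whose average error probability vanishes as $n\to\infty$. The closure of the achievable set is $\cC(P)$. The corresponding closure for linear-feedback codes is $\cL(P)$.

\textbf{The information region}

For $R\ge0$, put
\[
\nu_j:=e^{2(R_{j+1}+\dots+R_K)}\quad(0\le j\le K),\qquad \delta_j:=\nu_{j-1}-\nu_j .
\]
In particular $\nu_K=1$. Starting from $B_{K+1}:=0$, compute for $j=K,\dots,1$
\begin{equation}\label{eq:AB}
A_j:=\sqrt{P_j}+B_{j+1},\qquad B_j:=\sqrt{A_j^2-\delta_j},\qquad \theta_j:=\sqrt{P_j}/A_j .
\end{equation}

\begin{definition}
The region $\cR(P)$ consists of all $R\ge0$ for which every radicand in \eqref{eq:AB} is nonnegative.
\end{definition}

This region comes from the cut-set bound for the nested cuts $\{j,\dots,K\}$. It describes superposition coding in which user $j$ knows $W_1^j$, a message structure studied in \cite{Pr}. There, $W_j$ occupies a layer of received power $\delta_j$. User $j$ supplies the fraction $\theta_j$ of what remains of layers $1,\dots,j$ and leaves the rest to later users.

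\begin{definition}
A tuple $R$ is separated if $R_1>0$ and
\[
R_{j+1}\ge R_j+\log\Big(4\sum_{k\ge j}\sqrt{P_k/P_j}\Big),\qquad j=1,\dots,K-1 .
\]
\end{definition}

\textbf{The channel coding theorem}

\begin{theorem}\label{th:main}
We have $\cC(P)\subseteq\cR(P)$. A separated tuple belongs to $\cC(P)$ if and only if it belongs to $\cR(P)$.
\end{theorem}

The converse is in Appendix \ref{app:conv}, and achievability is proved in Sections \ref{sec:priv}--\ref{sec:mac}. The users can be relabeled, so the theorem decides every positive tuple whose entries differ pairwise by at least $\log(4\sum_k\sqrt{P_k}/\min_k\sqrt{P_k})$. For equal powers this number is $\log 4K$.

\begin{theorem}\label{th:lin}
Let $K\ge3$, and let $R\in\cR(P)$ be separated with $B_1=0$ and $B_K>0$. If $R\in\cL(P)$, then
\begin{equation}\label{eq:obst}
e^{R_1+\dots+R_K}-1-\sum_{k\ne K-1}\sqrt{P_k}\ \le\ \frac{\theta_{K-1}^2}{1-\theta_{K-1}}\,e^{2R_K}.
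\end{equation}
\end{theorem}

This is proved in Section \ref{sec:lin}. The two theorems have the following consequence.

\begin{corollary}\label{cor}
Fix $\bar P>0$ and a direction $w$ with $0<w_1<\dots<w_K$ and $\sum_jw_j=1$. Let $P=\gamma\bar P$. For all large $\gamma$, the ray $\{xw:x\ge0\}$ leaves $\cC(P)$ exactly at the point where $B_1=0$. If $w_K<1/2$, this point is not in $\cL(P)$ for large $\gamma$. In particular, $\cL(P)\ne\cC(P)$ for every $K\ge3$ and all large $\gamma$.
\end{corollary}

\begin{proof}
Write $x=\log\sum_j\sqrt{P_j}+y$. Uniformly in $|y|\le1$, we have $\delta_1\sim e^{2x}$ and $\delta_j=o(\gamma)$ for $j\ge2$, so $A_j\sim\sum_{k\ge j}\sqrt{P_k}$. Hence $A_1^2=\delta_1$ at some $y=o(1)$. For large $\gamma$ this point is separated and has $B_K>0$, and it lies in $\cC(P)$ by Theorem \ref{th:main}. All $\delta_j$ increase strictly along the ray, so the points beyond it are outside $\cR(P)$.

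At this point the left side of \eqref{eq:obst} is asymptotic to $\sqrt{P_{K-1}}$, which has order $\gamma^{1/2}$. Since $\theta_{K-1}$ has a limit in $(0,1)$, the right side is $O(\gamma^{w_K})$. Thus \eqref{eq:obst} fails when $w_K<1/2$.
\end{proof}

Up to relabeling, the first claim covers almost every direction in the simplex. The second covers the fraction $1-K2^{1-K}$, since each of the $K$ disjoint sets $\{w_j>1/2\}$ has relative volume $2^{1-K}$.

\section{The Loop for the Single-User Channel}\label{sec:awgn}

Let a signal $F$ and a noise $N$ be independent centered Gaussians with variances $f$ and $\nu$. One SK step forms the output and the normalized estimation error,
\begin{equation}\label{eq:sk}
O=F+N,\qquad S=\frac{F-\frac{f}{f+\nu}O}{\sqrt{f\nu/(f+\nu)}} .
\end{equation}
Then $S$ is standard normal and independent of $O$. In normalized coordinates, $(F,N)\mapsto(O,S)$ is a plane rotation. Sending $\sqrt f\,S$ at the next step gives the usual loop. As in \cite{LET}, the state $S$ may be held for any length of time while other loops use the channel.

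We will split layer $j$ into a part $C_j$ and a part $F_j$, and apply \eqref{eq:sk} to each. The error left by $F_j$ is the next state of user $j$. The error left by $C_j$ becomes the error with which users $j,\dots,K$ estimate the state of user $j-1$. When they transmit that estimate in order to help user $j-1$, its error forms part of their own layer. No power is therefore wasted.

\section{The Scheme for the Channel $\Fpriv$}\label{sec:priv}

Throughout Sections \ref{sec:priv}--\ref{sec:mac}, fix a separated $R\in\cR(P)$.

Let $L\ge2$. The scheme has $T:=L^{K-1}$ slots, indexed by $t=(t_1,\dots,t_{K-1})\in\{1,\dots,L\}^{K-1}$. They are ordered like the readings of a counter whose fastest digit is $t_1$ and whose slowest is $t_{K-1}$. A \emph{$j$-line} is a set of $L$ slots that differ only in $t_j$. The index $t\pm\one_j$ is obtained by changing $t_j$ by $\pm1$. We set $t_K:=1$ for every slot.

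\subsection{Choice of parameters}

Put $r_j:=e^{-R_j}$ and
\begin{gather*}
f_j:=\min\{\nu_j,\delta_j\},\qquad c_j:=\delta_j-f_j,\qquad o_j:=f_j+\nu_j,\qquad \sigma_j:=\sqrt{f_j\nu_j/o_j},\\
\kappa_j:=c_j/\nu_{j-1},\qquad \tau_j:=\sqrt{c_j(1-\kappa_j)},\qquad s_j:=\sqrt{2/3}\;r_j,\qquad \bar s_j:=\sqrt{1-s_j^2}.
\end{gather*}
Note that $c_j+o_j=\nu_{j-1}$ and $\sigma_j^2\ge f_j/2$. Let $\beta_{j,t}:=1-\theta_j$ if $t_j>1$, and $\beta_{j,t}:=0$ if $t_j=1$.

Since $A_j\le\sum_{k\ge j}\sqrt{P_k}$, separation gives $r_{j+1}\le\theta_jr_j/4$ for $j<K$. Hence $f_{j+1}=\nu_{j+1}$, $1-\kappa_{j+1}=2r_{j+1}^2$, and
\[
\kappa_{j+1}-\beta_{j,t}\ge\theta_j-2r_{j+1}^2\ge7\theta_j/8 .
\]
For $j<K$ define
\[
\eta_{j,t}:=\frac{\tau_{j+1}}{(\kappa_{j+1}-\beta_{j,t})\sigma_j},\qquad
g_{j+1,t}:=\begin{cases}\beta_{j,t}\sqrt{f_j}\,\eta_{j,t-\one_j}/s_j,&t_j>1,\\0,&t_j=1,\end{cases}
\]
and let $g_{1,t}:=0$. The preceding bounds give $\sigma_j^2\eta_{j,t}^2\le\frac8{49}r_j^2c_{j+1}$. Therefore
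\begin{equation}\label{eq:par}
f_j\eta_{j,t}^2\le r_j^2c_{j+1}/3,\qquad g_{j+1,t}^2\le c_{j+1}/2 .
\end{equation}
Finally, let $d_{j,t}:=\sqrt{c_j-g_{j,t}^2}$, so that $g_{j,t}\le d_{j,t}\le\sqrt{c_j}$.

\subsection{The proposed communication system}

User $j$ holds a private vector $\Omega_j$ of independent standard normals. Its entries are one variable $G_{j,t}$ for each slot, and one initial state $S_{j,t-\one_j}$ for each slot with $t_j=1$. The subsystem $\Sigma_j$ maps a sequence $N_j$ to a sequence $N_{j-1}$, starting from $N_K:=Z$. In slot $t$ it evolves as follows:
\begin{subequations}\label{eq:dyn}
\begin{align}
M_{j,t}&=\bar s_jS_{j,t-\one_j}+s_jG_{j,t},& F_{j,t}&=\sqrt{f_j}\,(s_jS_{j,t-\one_j}-\bar s_jG_{j,t}),\label{eq:a}\\
C_{j,t}&=d_{j,t}M_{j,t}-g_{j,t}J_{j,t-\one_{j-1}},\label{eq:b}\\
O_{j,t}&=F_{j,t}+N_{j,t},& S_{j,t}&=\big(F_{j,t}-(f_j/o_j)O_{j,t}\big)/\sigma_j,\label{eq:c}\\
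N_{j-1,t}&=C_{j,t}+O_{j,t},& J_{j,t}&=(C_{j,t}-\kappa_jN_{j-1,t})/\tau_j.\label{eq:d}
\end{align}
\end{subequations}
The last term of \eqref{eq:b} is absent when $g_{j,t}=0$, and $J_1$ is not formed. The channel inputs are defined, slot by slot, by
\begin{equation}\label{eq:X}
\begin{aligned}
D_1&:=C_1,& D_{j+1}&:=C_{j+1}+\beta_jF_j,\\
U_1&:=D_1,& U_{j+1}&:=(1-\theta_j)U_j+D_{j+1},&\qquad X_j&:=\theta_jU_j+(1-\beta_j)F_j .
\end{aligned}
\end{equation}
Each user $j<K$ sends the note $M_{j,t}$ just before every slot $t$. When $t_j=L$, it also sends the note $F_{j,t}$ just after the slot. Let $\cM_j$ index the notes of user $j$ in time order, with $\cM_K$ empty.

\subsection{System dynamics}

\textbf{The end-to-end equation}

We have $X_K+Z=U_K+O_K$, because $\theta_K=1$ and $\beta_K=0$. For $j<K$, \eqref{eq:dyn} and \eqref{eq:X} give $X_j+U_{j+1}+O_{j+1}=U_j+O_j$. By downward induction,
\begin{equation}\label{eq:e2e}
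Y-\sum_{i<j}X_i=U_j+O_j .
\end{equation}
In particular $Y=N_0$. We next check that the users can generate these signals.

\begin{lemma}\label{lem:impl}
Before slot $t$, user $j$ can compute $M_{j,t}$ and $F_{j,t}$, and every user $k\ge j$ can compute $D_{j,t}$. If $t_j>1$ and $u:=t-\one_j$, then before $M_{j,t}$ is sent, every user $k\ge j$ can compute $O_{j,u}$, and every user $k>j$ can compute
\[
\hat S_{j,u}:=S_{j,u}-\eta_{j,u}J_{j+1,u}.
\]
Each computation is linear in the user's private vector, its received notes, and the past outputs.
\end{lemma}

\begin{proof}
We use induction on $t$. Once an $i$-line has ended, every user $k\ge i$ knows $F_i$ on that line. Indeed, the last value is a note. For a slot $v$ with $v_i>1$, the pair $(F_{i,v},M_{i,v})$ gives $S_{i,v-\one_i}$ by \eqref{eq:a}. Together with the known $O_{i,v-\one_i}$, this gives $F_{i,v-\one_i}$ by \eqref{eq:c}. These users also know $U_i$, so they know $X_i$ on the line.

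Let $t_j>1$. For $i<j$, the $i$-line through $u$ ended before slot $t$. Hence users $k\ge j$ obtain $O_{j,u}$ from \eqref{eq:e2e}. User $j$ then computes $S_{j,u}$, $M_{j,t}$, and $F_{j,t}$. By \eqref{eq:d} and $N_j=O_j-F_j$,
\[
D_{j+1,u}=\tau_{j+1}J_{j+1,u}+\kappa_{j+1}O_{j,u}-(\kappa_{j+1}-\beta_{j,u})F_{j,u}.
\]
Substituting $F_{j,u}=\sigma_jS_{j,u}+(f_j/o_j)O_{j,u}$ shows that $D_{j+1,u}$ and $O_{j,u}$ determine $\hat S_{j,u}$. Next, \eqref{eq:a} gives $F_{j,t}=\sqrt{f_j}(S_{j,u}-\bar s_jM_{j,t})/s_j$. By the choice of $g_{j+1,t}$,
\[
D_{j+1,t}=d_{j+1,t}M_{j+1,t}+\beta_{j,t}\sqrt{f_j}\,(\hat S_{j,u}-\bar s_jM_{j,t})/s_j ,
\]
which all users $k>j$ know once the notes have been sent.

If $t_j=1$, then $M_{j,t}$ and $F_{j,t}$ are functions of $\Omega_j$, and $D_{j+1,t}=d_{j+1,t}M_{j+1,t}$ for $j<K$. Finally, $D_{1,t}=d_{1,t}M_{1,t}$ in every slot.
\end{proof}

\textbf{The evolution of each subsystem}

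\begin{lemma}\label{lem:rot}
i) $N_j$ is i.i.d. Gaussian with variance $\nu_j$, and each $S_{j,t}$ and $J_{j,t}$ is standard normal.

ii) In each slot, $C_{1,t},F_{1,t},\dots,C_{K,t},F_{K,t}$ are independent with variances $c_1,f_1,\dots,c_K,f_K$.

iii) For fixed $j<K$, the variables $M_{j,t}$ and $O_{j,t}$ for all $t$, together with $S_{j,t}$ for $t_j=L$, are independent. Their variances are $1$, $o_j$, and $1$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The sequence $N_j$ is a function of $(\Omega_{j+1}^K,Z)$, so it is independent of $\Omega_1^j$. Start with the list of all entries of $\Omega_j$ and $N_j$, which are independent Gaussians. Each line of \eqref{eq:dyn} replaces two members of the list by two uncorrelated linear combinations of them:
\[
(S,G)\mapsto(M,F),\quad (M,J)\mapsto(C,\,gM+dJ),\quad (F,N_j)\mapsto(O,S),\quad (C,O)\mapsto(N_{j-1},J).
\]
The last two maps are instances of \eqref{eq:sk}. If $g=0$, the second only rescales $M$. If $j=1$, the fourth only forms the sum. No member is used twice, so the list stays independent and has the stated variances. This proves i). Carrying out only the first and third maps proves iii).

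After \eqref{eq:b} in slot $t$, the list contains $C_{j,t}$, $F_{j,t}$, and all earlier values of $N_{j-1}$. For $i<j$, the variables $C_{i,t}$ and $F_{i,t}$ are functions of those earlier values and $\Omega_1^{j-1}$. This proves ii).
\end{proof}

\textbf{The average input power}

Consider a slot with $t_1,\dots,t_{K-1}>1$. There $X_j=\theta_j(U_j+F_j)$ and
\[
U_{j+1}+F_{j+1}=(1-\theta_j)(U_j+F_j)+C_{j+1}+F_{j+1}.
\]
We have $\delta_1\le A_1^2$ and $(1-\theta_j)^2A_j^2+\delta_{j+1}=A_{j+1}^2$. By Lemma \ref{lem:rot} ii) and induction, $U_j+F_j$ has variance at most $A_j^2$. Thus $\E X_{j,t}^2\le P_j$.

The other slots form a fraction at most $K/L$. In them, $X_j$ combines the $C_i$ and $F_i$ with coefficients in $[0,1]$, so its variance is at most $\nu_0$. Therefore
\begin{equation}\label{eq:pow}
\frac1T\sum_t\E X_{j,t}^2\le P_j+K\nu_0/L .
\end{equation}

\textbf{The information rates}

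The difference $Y_t-N_{j,t}=\sum_{i\le j}(C_{i,t}+F_{i,t})$ is a linear function of $\Omega_1^j$ and the earlier values of $N_j$. Hence $h(Y|\Omega_1^j)=h(N_j)=\frac T2\log(2\pi e\nu_j)$, and
\begin{equation}\label{eq:info}
I(\Omega_j;Y|\Omega_1^{j-1})=TR_j .
\end{equation}

\subsection{The cost of the notes}

For $m\in\cM_j$, let $p_m$ be the largest, over the recipients, of the linear minimum mean-square error in estimating note $m$ just before it is sent. Let $q_m$ be the variance of the note given $\Omega_1^{j-1}$, the \emph{entire} output $Y$, and the earlier notes of user $j$. The proof below shows that $p_m\le q_m$ except at the ends of the lines. This is what will allow the private links to be removed.

\begin{lemma}\label{lem:notes}
All $q_m$ are positive, and $\displaystyle\sum_{m\in\cM_j}\Big(\frac12\log\frac{p_m}{q_m}\Big)^+\le\frac TL(R_j+1)$.
\end{lemma}

\begin{proof}
Fix $j<K$. The output $Y$ is a function of $(\Omega_1^{j-1},N_{j-1})$, and $\Omega_1^{j-1}$ is independent of all variables of $\Sigma_j$. To bound $q_m$ from below, it therefore suffices to condition on $N_{j-1}$ and the earlier notes. By \eqref{eq:b} and \eqref{eq:d}, $N_{j-1}$ is a function of $(M_j,O_j)$.

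Consider first a note $F_{j,t}=\sigma_jS_{j,t}+(f_j/o_j)O_{j,t}$ with $t_j=L$. By Lemma \ref{lem:rot} iii), $S_{j,t}$ is independent of $O_{j,t}$, $N_{j-1}$, and the earlier notes jointly. So $q_m\ge\sigma_j^2\ge f_j/2\ge p_m/2$.

Consider next a note $M_{j,t}$, for which $p_m\le1$. If $c_j=0$, then $j=1$ and $N_0=O_1$, so $q_m=1$. Otherwise $f_j=\nu_j\ge c_{j+1}$. For $t_j>1$ and $u=t-\one_j$,
\[
M_{j,t}-\bar s_j\hat S_{j,u}=\bar s_j\eta_{j,u}J_{j+1,u}+s_jG_{j,t}.
\]
The two terms are independent, so \eqref{eq:par} gives $p_m\le r_j^2/3+2r_j^2/3=r_j^2$.

We claim that $q_m\ge r_j^2$ for every $t$. Let $v:=t+\one_{j-1}$; if there is no such slot, omit everything that involves $v$. Reveal all variables of Lemma \ref{lem:rot} iii) except $M_{j,t}$, $O_{j,t}$, and $M_{j,v}$. Also reveal $N_{j-1,t}$ and $C_{j,v}$. These data determine the earlier notes. They also determine all of $N_{j-1}$, because $J_{j,t}$ is used only in $C_{j,v}$. After known terms are subtracted, the two extra observations are
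\[
d_{j,t}M_{j,t}+O_{j,t}\qquad\text{and}\qquad d_{j,v}M_{j,v}-\frac{g_{j,v}d_{j,t}}{\tau_j}M_{j,t}.
\]
Their noises $O_{j,t}$ and $M_{j,v}$ are independent, so the precisions add. Using $g_{j,v}\le d_{j,v}$, $d_{j,t}^2\le c_j$, and $o_j=2\nu_j$, we get
\[
\frac1{q_m}\le1+\frac{c_j}{o_j}+\frac{c_j}{\tau_j^2}=\frac{2\nu_{j-1}}{o_j}=\frac1{r_j^2}.
\]

Thus on each of the $T/L$ $j$-lines, the first note contributes at most $R_j$, the closing note at most $\frac12\log2$, and the others nothing.
\end{proof}

\section{The Scheme for the Channel $\Fpub$}\label{sec:pub}

We now replace each note by a public bin index. The index lets the later users recover the note. It also serves the receiver as a check on the sender's codeword, and so raises the sender's rate by almost the full length of the index.

\subsection{Choice of parameters}

Fix $R'$ and $P'$ with $0<R'_j<R_j$ and $P'_j>P_j$. Round each note down to a multiple of $\epsilon>0$ before it is sent, and call the result $Q_m$. The users apply the same linear rules as before to the rounded notes they receive. In this rounded system, define for $m\in\cM_j$
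\[
I_j:=I(\Omega_j;Y|\Omega_1^{j-1}),\qquad H_m:=H(Q_m|Q_{<m},\Omega_1^{j-1},Y),\qquad b_m:=\epsilon+\max_{k>j}H(Q_m|\hat Q_{m,k}).
\]
Here $Q_{<m}$ denotes the earlier rounded notes of user $j$, and $\hat Q_{m,k}$ is the output of the linear estimator of user $k$ that enters the definition of $p_m$.

\begin{lemma}\label{lem:round}
For $L$ large and then $\epsilon$ small, the average power of each user $j$ is below $P'_j$, and
\begin{equation}\label{eq:rho}
\rho_j:=I_j+\sum_{m\in\cM_j}\min\{b_m,H_m\}-2\epsilon\ \ge\ TR'_j+\sum_{m\in\cM_j}b_m .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:round}. Fix such $L$ and $\epsilon$.

\subsection{Encoding and decoding}

Run $n$ copies of the rounded system in lockstep, using the channel $nT$ times. User $j$ has $\lceil e^{n\rho_j}\rceil$ independent random codewords, each made of $n$ independent copies of $\Omega_j$. Its message selects one of them. From now on, $\Omega_j$, $Y$, and $Q_m$ denote $n$-blocks, and their laws are the $n$-fold products.

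For each $m$, independently assign every sequence in $(\epsilon\mathbb Z)^n$ to a uniformly chosen bin. The number of bins may be any integer at least $e^{nb_m}$. In place of note $m$, the sender announces the bin of $Q_m$. Each recipient looks in this bin for a unique sequence whose conditional probability, given its estimates $\hat Q_{m,k}$, is at least $e^{-n(b_m-\epsilon/2)}$. A user that is about to exceed the energy $nTP'_j$ stays silent for the rest of these $nT$ uses.

The receiver decodes in the order $1,\dots,K$. Given $(\Omega_1^{j-1},Y)$, a candidate codeword $\omega$ of user $j$ determines rounded notes $Q_m(\omega)$. For $\cA\subseteq\cM_j$ define
\[
\imath_\cA(\omega):=\log\frac{\varphi(Y|\Omega_1^{j-1},\omega)}{\varphi(Y|\Omega_1^{j-1})\;\pi(Q_\cA(\omega)|\Omega_1^{j-1},Y)},\qquad I_\cA:=I_j+\sum_{m\in\cA}H_m ,
\]
where $\varphi$ denotes conditional densities of $Y$, and $\pi$ is the conditional mass function of $Q_\cA:=(Q_m)_{m\in\cA}$. The receiver accepts $\omega$ if its notes lie in the announced bins and $\imath_\cA(\omega)\ge n(I_\cA-\epsilon)$ for every $\cA$.

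\subsection{Coding theorem}

\begin{lemma}\label{lem:pub}
Averaged over codebooks and bins, the probability that a note or a message is decoded incorrectly vanishes as $n\to\infty$.
\end{lemma}

\begin{proof}
Consider a \emph{reference run} in which the rounded notes are delivered without error and nobody falls silent. Its $n$ copies are i.i.d. and independent of the bin assignments. The actual run agrees with it until the first failure, so it suffices to bound failures in the reference run.

By the law of large numbers, with probability tending to one, the energy limits are met and each true $Q_m$ passes its recipients' tests. At most $e^{n(b_m-\epsilon/2)}$ sequences pass a given test. A wrong one therefore shares the announced bin with probability at most $e^{-n\epsilon/2}$.

For the true codeword, $\imath_\cA/n$ converges in probability to $I_j$ plus the single-copy entropy $H(Q_\cA|\Omega_1^{j-1},Y)$. By the chain rule, this limit is at least $I_\cA$. So the true codeword is accepted with probability tending to one.

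A wrong codeword $\tilde\Omega$ is independent of the run. By Bayes' rule,
\[
\E\big[\,1\{Q_\cA(\tilde\Omega)=Q_\cA\}\,e^{\imath_\cA(\tilde\Omega)}\,\big|\,\text{run}\big]=1 .
\]
If its notes agree with the true notes exactly on $\cA$, each remaining note falls in the announced bin independently, with probability at most $e^{-nb_m}$. By Markov's inequality, the probability that it has agreement set $\cA$ and is accepted is at most
\[
\exp\Big(-n\Big(I_\cA-\epsilon+\sum_{m\in\cM_j\setminus\cA}b_m\Big)\Big)\le e^{-n(\rho_j+\epsilon)} .
\]
A union bound over the codewords and the finitely many sets $\cA$ completes the proof.
\end{proof}

\section{The Optimal Scheme for the Channel $\cF$}\label{sec:mac}

It remains to carry the announcements over $\cF$ itself. Any code of positive rates can do this, and the resulting code is better than the one used. Iterating this improvement removes the loss.

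\begin{proof}[Proof of achievability in Theorem \ref{th:main}]
Let $\zeta^*$ be the supremum of all $\zeta\in(0,1]$ such that $\zeta R'$ is achievable on $\cF$ by codes that meet the power constraints $P'$ for every realization. Time division without feedback shows that $\zeta^*>0$.

Fix $0<\zeta<\zeta^*$ and run the scheme of Section \ref{sec:pub}. When announcement $m\in\cM_j$ is due, pause and insert such a code, of rates $\zeta R'$ and length $\lceil nb_m/(\zeta R'_j)\rceil$. Take the bins to be the messages of user $j$ in this code. User $j$ sends the bin index, while the other users send fresh data. By feedback, every user can run the receiver's decoder and learn the index.

In the reference run, the index is uniform and independent of the fresh data. The number of inserted codes does not depend on $n$, and their lengths grow with $n$. Together with Lemma \ref{lem:pub}, this shows that the overall error probability vanishes. It therefore vanishes for some fixed codebooks and bins. The constraints $P'$ hold for every realization.

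Let $\Gamma:=\sum_j\sum_{m\in\cM_j}b_m/R'_j$. The total length is $n(T+\Gamma/\zeta)+O(1)$. By \eqref{eq:rho}, user $j$ delivers at least
\[
n\rho_j+n\Big(R'_j\Gamma-\sum_{m\in\cM_j}b_m\Big)\ge nR'_j(T+\Gamma)
\]
nats of data. Hence $\zeta^*\ge(T+\Gamma)/(T+\Gamma/\zeta)$. Letting $\zeta\uparrow\zeta^*$ gives $T\zeta^*+\Gamma\ge T+\Gamma$, so $\zeta^*=1$.

Thus $R'\in\cC(P')$. Time sharing with silence gives $\min_j(P_j/P'_j)\,R'\in\cC(P)$. Letting $R'\to R$ and $P'\to P$ shows that $R\in\cC(P)$.
\end{proof}

\section{The Limitation of Linear-Feedback Codes}\label{sec:lin}

On the boundary $B_1=0$, user $K$ must follow the signal of user $K-1$ very closely. With a linear code, it can do so only through a linear filter. We show that the receiver could apply the same filter to its own observations. It would then predict so much of that signal that the sum rate could not be attained.

\begin{proof}[Proof of Theorem \ref{th:lin}]
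Take linear-feedback codes with vanishing error whose rates tend to $R$. We may assume that all $V_{j,t}$ have mean zero, since centering them shifts the outputs by constants and does not increase the powers. We use the notation and the subsequence of Appendix \ref{app:conv}. Write
\[
\theta:=\theta_{K-1},\qquad \nu:=e^{2R_K}=\delta_K+1,\qquad \lambda:=B_K/\sqrt{P_{K-1}}=(1-\theta)/\theta .
\]
Separation gives $1\le1/\theta\le\sqrt\nu$. Let $y_t$ and $z_t$ be $(Y-\Pi_0Y)_t$ and $(Y-\Pi_{K-1}Y)_t$, scaled to unit variance. Each of the sequences $y$ and $z$ is orthonormal. Moreover, $y_t$ is orthogonal to $Y_1^{t-1}$, and $z_t$ is orthogonal to every function of $W_1^{K-1}$.

Step 1: We identify the noise that the receiver sees below the first $K-1$ layers. Let $\Delta:=X_K-\lambda X_{K-1}$ and $\tilde Z:=\Delta+Z$, so that
\begin{equation}\label{eq:eff}
Y=\sum_{j\le K-2}X_j+X_{K-1}/\theta+\tilde Z .
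\end{equation}
By \eqref{eq:tight}, $\|\Delta\|^2\to P_K-B_K^2=\delta_K$, and so $\|\tilde Z\|^2\to\nu$. The first two terms of \eqref{eq:eff} are fixed by $\Pi_{K-1}$. Hence \eqref{eq:fano} gives $\langle\tilde Z,z\rangle=\langle Y,z\rangle\ge\sqrt\nu-o(1)$. It follows that $\xi:=\tilde Z-\sqrt\nu z$ satisfies $\|\xi\|\to0$.

Step 2: We extract the filter. Put $V':=\sum_{j\le K-2}V_j$ and $V'':=V_{K-1}$. By \eqref{eq:lin}, the variables $V'_u+V''_u+V_{K,u}+Z_u$, $u<t$, span the same space as $Y_1^{t-1}$. So there are constants $a_{tu}$ with
\[
-\Delta_t/\lambda=V''_t-V_{K,t}/\lambda-\sum_{u<t}a_{tu}(V'_u+V''_u+V_{K,u}+Z_u).
\]
Let $\alpha''_t:=V''_t-\sum_{u<t}a_{tu}V''_u$ and $\alpha'_t:=\sum_{u<t}a_{tu}V'_u$. Since $V'$, $V''$, $V_K$, and $Z$ are independent,
\begin{equation}\label{eq:filter}
\E(\alpha''_t)^2+\E(\alpha'_t)^2+\sum_{u<t}a_{tu}^2\le\E\Delta_t^2/\lambda^2 .
\end{equation}

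Step 3: We apply the filter at the receiver. By \eqref{eq:lin} and \eqref{eq:eff}, $V'_u+V''_u/\theta+\tilde Z_u$ lies in the span of $Y_1^u$. Thus, up to a linear function of $Y_1^{t-1}$, the variable $X_{K-1,t}/\theta$ equals
\[
\alpha''_t/\theta-\alpha'_t-\sqrt\nu\sum_{u<t}a_{tu}z_u-\sum_{u<t}a_{tu}\xi_u .
\]
The first three terms are orthogonal. By \eqref{eq:filter}, their sum has second moment at most $\nu\E\Delta_t^2/\lambda^2$. For the last term, the Cauchy--Schwarz and Bessel inequalities give
\[
\Big|\frac1n\sum_{u<t}a_{tu}\E\xi_uy_t\Big|\le\Big(\frac1n\sum_{u<t}a_{tu}^2\Big)^{1/2}\Big(\frac1n\sum_{u,t}(\E\xi_uy_t)^2\Big)^{1/2}\le\frac{\|\Delta\|\,\|\xi\|}{\lambda}\to0 ,
\]
where the sums run over both indices. Therefore
\[
\langle X_{K-1},y\rangle\le\frac{\theta\sqrt{\nu\delta_K}}{\lambda}+o(1)\le\frac{\theta^2\nu}{1-\theta}+o(1).
\]
On the other hand, \eqref{eq:fano} and the power constraints give
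\[
\sqrt{\nu_0}-o(1)\le\langle Y,y\rangle\le\langle X_{K-1},y\rangle+1+\sum_{k\ne K-1}\sqrt{P_k}.
\]
Combining the last two displays proves \eqref{eq:obst}.
\end{proof}

\section{Connections with Feedback Control}\label{sec:control}

Each subsystem can be read in terms of the cheap-control rule of \cite{LET}. In \eqref{eq:c}, the open-loop gain from $F_j/\sqrt{f_j}$ to $S_j$, with $O_j$ held fixed, is $\sqrt{o_j/\nu_j}$. The closed-loop gain, with $N_j$ held fixed, is its reciprocal. The same holds in \eqref{eq:d}, where the open-loop gain is $\sqrt{\nu_{j-1}/o_j}$. The product of the two open-loop gains is $e^{R_j}$. Reciprocal placement makes each step a rotation, which is why the output of one subsystem is white noise for the next.

In \cite{LET}, the channel state selects the active loop. Here the counter selects it, and $\Sigma_j$ has two states: $S_j$ moves along $j$-lines, and $J_j$ moves along $(j-1)$-lines. This linear system fixes the powers and the rates. Binning supplies the common knowledge needed to run it at separate transmitters, and Theorem \ref{th:lin} shows that some nonlinear use of the feedback is in general unavoidable.

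\section{A Numerical Example}\label{sec:eg}

Take three users with a common power $P$ and rates $4$, $8$, and $11$ bits per use. This tuple is separated, since $8-4\ge\log_212$ and $11-8\ge\log_28$. We have $\delta_1=2^{46}-2^{38}$, $\delta_2=2^{38}-2^{22}$, and $\delta_3=2^{22}-1$. By Theorem \ref{th:main}, the least power that supports these rates solves
\[
\sqrt P+\sqrt{\big(\sqrt P+\sqrt{P-\delta_3}\big)^2-\delta_2}=\sqrt{\delta_1}.
\]
The solution is $\sqrt P\approx0.3337\cdot2^{23}$, or $P\approx128.9$ dB. Without feedback, $133.7$ dB is needed.

At this power $\theta_2\approx0.500$. The left side of \eqref{eq:obst} is about $0.333\cdot2^{23}$, and the right side is about $0.250\cdot2^{23}$. So the tuple lies in $\cC(P)$ but not in $\cL(P)$.

\section{Conclusions and Future Work}

We found the feedback capacity region of the $K$-user Gaussian MAC at all separated rate tuples, and showed that for $K\ge3$ and high power it strictly contains the linear-feedback region.

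Several questions remain. The exact boundary is not determined here when two rates are close, a case that includes all tuples at low power. The region $\cR(P)$ cannot be the answer everywhere, even after intersecting over all labelings, because the cut-set bound can be loose for the symmetric sum rate \cite{SGK}. We have not optimized the separation constant. Finally, Theorem \ref{th:lin} proves that linear codes lose, but does not quantify the loss.

\appendices

\section{The Converse Proof}\label{app:conv}

The argument is the cut-set bound (see e.g. \cite{EK}) applied to nested cuts. Take codes with vanishing error whose rates tend to $R$. For sequences of length $n$, put
\[
\langle U,V\rangle:=\frac1n\sum_t\E U_tV_t,\qquad \|U\|^2:=\langle U,U\rangle,\qquad (\Pi_jU)_t:=\E[U_t|W_1^j,Y_1^{t-1}] .
\]
Pass to a subsequence along which all $\langle X_i,X_k\rangle$ converge.

Let $v_{j,t}:=\E(Y-\Pi_jY)_t^2\ge1$. Fano's inequality and the Gaussian entropy bound give
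\[
n\sum_{i>j}R_i-o(n)\le I(W_{j+1}^K;Y_1^n|W_1^j)\le\frac12\sum_t\log v_{j,t}.
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:fano}
\frac1n\sum_t\sqrt{v_{j,t}}\ge\sqrt{\nu_j}-o(1),\qquad \frac1n\sum_tv_{j,t}\ge\nu_j-o(1).
\end{equation}

Write $X_{\ge j}:=\sum_{k\ge j}X_k$. Since $Y-\Pi_{j-1}Y=X_{\ge j}-\Pi_{j-1}X_{\ge j}+Z$,
\[
\|X_{\ge j}\|^2+1=\|\Pi_{j-1}X_{\ge j}\|^2+\frac1n\sum_tv_{j-1,t}.
\]
Hence $\tilde B_j:=(\lim\|X_{\ge j}\|^2+1-\nu_{j-1})^{1/2}$ is real, and $\|\Pi_{j-1}X_{\ge j}\|\le\tilde B_j+o(1)$. Also $\tilde B_{K+1}=0$. Because $\Pi_jX_j=X_j$,
\[
\langle X_j,X_{\ge j+1}\rangle=\langle X_j,\Pi_jX_{\ge j+1}\rangle\le\sqrt{P_j}\,\tilde B_{j+1}+o(1).
\]
Therefore
\begin{equation}\label{eq:rec}
\tilde B_j^2+\delta_j=\lim\big(\|X_j\|^2+2\langle X_j,X_{\ge j+1}\rangle\big)+\tilde B_{j+1}^2\le\big(\sqrt{P_j}+\tilde B_{j+1}\big)^2 .
\end{equation}
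Downward induction gives $A_j^2\ge\delta_j$ and $\tilde B_j\le B_j$ for all $j$. Thus $R\in\cR(P)$.

If $B_1=0$, then $\tilde B_1=B_1$. Whenever $\tilde B_j=B_j$, \eqref{eq:rec} must be an equality and $\tilde B_{j+1}=B_{j+1}$. So in this case, for every $j$,
\begin{equation}\label{eq:tight}
\|X_j\|^2\to P_j,\qquad\langle X_j,X_{\ge j+1}\rangle\to\sqrt{P_j}\,B_{j+1}.
\end{equation}

\section{Proof of Lemma \ref{lem:round}}\label{app:round}

Fix $L$ and let $\epsilon\to0$. The rounding errors are inputs of size at most $\epsilon$ to a fixed finite linear recursion. So for the same $(\Omega_1^K,Z)$, every signal differs from its unrounded version by at most a constant times $\epsilon$. In particular, all first and second moments converge.

Let $\Xi:=(\Omega_1^K,Y)$. Since $Y_t-Z_t$ is a function of $\Omega_1^K$ and earlier outputs, $h(\Xi)=h(\Omega_1^K)+h(Z)$ with or without rounding. The unrounded law of $\Xi$ is a nondegenerate Gaussian, whose log-density is quadratic. Hence the relative entropy of the rounded law with respect to it tends to zero. By data processing, the same holds for the image of $\Xi$ under any fixed surjective linear map. With the convergence of moments, this shows that the entropy of every such image converges. Thus \eqref{eq:info} gives $I_j\to TR_j$.

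Before it is rounded, note $m\in\cM_j$ has the form $\psi_m(\Omega_j)+\chi_m(\Omega_1^{j-1},Y)$, where $\psi_m$ is linear and does not depend on $\epsilon$. Given $Q_m$, this quantity lies in an interval of length $\epsilon$. Conditioning on the earlier notes before rounding can only lower $H_m$. Therefore
\[
H_m+\log\epsilon\ \ge\ h\big(\psi_m(\Omega_j)\,\big|\,\psi_{<m}(\Omega_j),\Omega_1^{j-1},Y\big)\ \to\ \tfrac12\log(2\pi e\,q_m).
\]
The linear maps used in this limit are surjective because all the $q$'s are positive.

Adding to $Q_m$ an independent variable uniform on $[0,\epsilon]$ and applying the Gaussian entropy bound gives
\[
b_m+\log\epsilon\le\tfrac12\log\big(2\pi e\,(p_m+o(1))\big)+\epsilon .
\]
So $\limsup(b_m-H_m)^+\le(\frac12\log(p_m/q_m))^+$. By Lemma \ref{lem:notes},
\[
\liminf_{\epsilon\to0}\Big(\rho_j-\sum_{m\in\cM_j}b_m\Big)\ge T\Big(R_j-\frac{R_j+1}{L}\Big).
\]
For large $L$, the right side exceeds $TR'_j$ and the bound \eqref{eq:pow} is below $P'_j$. This proves the lemma.

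\begin{thebibliography}{99}
\bibitem{CL} T. M. Cover and C. S. K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{Oz} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback---I,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.
\bibitem{Th} J. A. Thomas, ``Feedback can at most double Gaussian multiple access channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, 1987.
\bibitem{Kr} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{AWKJ} E. Ardestanizadeh, M. Wigger, Y.-H. Kim, and T. Javidi, ``Linear-feedback sum-capacity for Gaussian multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
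\bibitem{SGK} E. Sula, M. Gastpar, and G. Kramer, ``Sum-rate capacity for symmetric Gaussian multiple access channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{GK} A. Gohari and G. Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
\bibitem{BSW} S. Belhadj Amor, Y. Steinberg, and M. Wigger, ``MIMO MAC-BC duality with linear-feedback coding schemes,'' arXiv:1404.2584.
\bibitem{LET} J. Liu, N. Elia, and S. Tatikonda, ``Capacity-achieving feedback scheme for Gaussian finite-state Markov channels with channel state information,'' arXiv:0808.2089.
\bibitem{El} N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
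\bibitem{Co} T. M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 22, 1976.
\bibitem{Ma} U. M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{AC} R. Ahlswede and I. Csisz\'ar, ``Common randomness in information theory and cryptography---I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{BS} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{Pr} V. V. Prelov, ``Transmission over a multiple-access channel with a special source hierarchy,'' \emph{Probl. Inf. Transm.}, vol. 20, 1984.
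\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
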